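# Optimal decay for boundary-damped waves in boxes, and admissibility without invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paunonen, Seifert and Vanspranghe proved that the energy of classical solutions of the wave equation in a rectangle, damped on an arbitrary open subset of the boundary, is $o(t^{-2/3+\varepsilon})$. We prove the rate $o(t^{-1})$ for boxes of every dimension and arbitrary side lengths. This rate is optimal for that class of dampings. The main new ingredient is a uniqueness theorem for Fourier series, proved by averaging over Galois conjugates. We also remove the invertibility hypothesis from their abstract admissibility theorem and determine the exact loss of regularity that results.

## 1. Results

We write $\lesssim$ for an inequality up to a constant that is independent of the functions and spectral parameters involved.

### 1.1. Energy decay

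Let $\Omega=\prod_{j=1}^d(0,l_j)$ with $d\ge2$, and let $\mathcal O$ be a nonempty relatively open subset of $\partial\Omega$. Let $0\le b\in L^\infty(\partial\Omega)$ satisfy $b\ge b_0>0$ a.e. on $\mathcal O$. Consider
$$
\partial_t^2w=\Delta w\ \text{ in }\Omega,\qquad \partial_nw=-b^2\partial_tw\ \text{ on }\partial\Omega,\qquad (w,\partial_tw)|_{t=0}=(w_0,w_1),
$$
with energy $E(t)=\frac12\int_\Omega(|\nabla w|^2+|\partial_tw|^2)$. The data are *classical* if $w_0,w_1\in H^1(\Omega)$, $\Delta w_0\in L^2(\Omega)$ and $\partial_nw_0=-b^2w_1$.

The best previous results known to me are the following.

- For $d=2$ and general $b$, Paunonen, Seifert and Vanspranghe [PSV, Theorem 1.6] prove $E(t)=o(t^{-2/3+\varepsilon})$. They name $o(t^{-1})$ as the rate one may expect.
- For bounded damping operators, Schrödinger observability implies the rate $t^{-1}$ [AL]. The general extensions to unbounded damping operators [CPSST, KW] lose powers of $t$.
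- Wang [Wa] proves the sharp rate $t^{-1}$ in product cylinders when the damping is Hölder continuous and bounded below on the whole lateral wall. In a rectangle this means two full opposite sides.
- For $d\ge3$ and arbitrary $\mathcal O$, I know of no earlier polynomial rate. In general smooth domains the rate is logarithmic [LR].

**Theorem A.** *For every $d\ge2$ and all $\Omega,\mathcal O,b$ as above, solutions with classical data satisfy*
$$
E(t)=o(t^{-1}),\qquad E(t)\lesssim (1+t)^{-1}\big(\|\Delta w_0\|_{L^2}^2+\|\nabla w_1\|_{L^2}^2\big).
$$
*Suppose moreover that $b\ge b_0$ on one face and $b=0$ elsewhere. Then for every positive function $r(t)=o(t^{-1})$ there are classical data with $\limsup_{t\to\infty}E(t)/r(t)=\infty$.*

Thus the rate cannot be improved under these hypotheses. We do not claim that it is attained by every individual $b$.

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$, and let $V=H^1(\Omega)$. Let $L=-\Delta_N$ be the Neumann Laplacian, also regarded as a map from $V$ to its antidual $V^*$. Let $\gamma:V\to L^2(\partial\Omega)$ be the trace. Theorem A rests on two estimates.

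**Theorem B.** *For every $d\ge2$ and all $\Omega,\mathcal O$ as above,*
$$
\|v\|\lesssim\|(L-\mu)v\|+\|\gamma v\|_{L^2(\mathcal O)}\qquad(\mu\in\mathbb R,\ v\in\operatorname{dom}L), \tag{1.1}
$$
$$
\|\gamma(L-z)^{-1}\gamma^*\|_{\mathcal L(L^2(\partial\Omega))}\lesssim|\operatorname{Im}z|^{-1/2}\qquad(|\operatorname{Im}z|\ge1). \tag{1.2}
$$

Estimate (1.1) is the Hautus test for exact observability of the Schrödinger equation from $\mathcal O$; see [Mi]. For $d=2$ it follows from Tenenbaum and Tucsnak [TT]. For $d\ge3$ it appears to be new. Taking $z=-(1+i\lambda)^2$ in (1.2) removes the $\varepsilon$ from the rectangle bound $O(|\lambda|^{-1/2+\varepsilon})$ of [PSV, Theorem 1.5] and extends it to all dimensions.

### 1.2. Admissibility

Let $A$ generate a $C_0$-semigroup $(S_t)$ on a Hilbert space $X$. Let $X_1=\operatorname{dom}A$, and let $C\in\mathcal L(X_1,Y)$ with $Y$ a Hilbert space. After shifting $A$, we assume that $(S_t)$ is exponentially stable. Consider the conditions
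$$
\begin{aligned}
&(\mathrm{Res}_\eta)&&\|C(i\omega-A)^{-1}\|\lesssim(1+|\omega|)^\eta&&(\omega\in\mathbb R),\\
&(\mathrm{In}_\theta)&&\|CS_\cdot x\|_{L^2(0,1;Y)}\lesssim\|x\|_{(X,X_1)_{\theta,2}}&&(x\in X_1),\\
&(\mathrm{Fr}_\theta)&&\|CS_\cdot x\|_{L^2(0,1;Y)}\lesssim\|(-A)^\theta x\|&&(x\in X_1).
\end{aligned}
$$
Theorem 3.2 of [PSV] passes from $(\mathrm{Res}_\eta)$ to the time-domain conditions, with $\theta=\eta$, only for left-invertible semigroups. We determine what holds for all semigroups.

**Theorem C.** *Let $0\le\eta<1$ and $\theta=(1+\eta)/2$.*

1. *$(\mathrm{Res}_\eta)$ implies $(\mathrm{In}_\theta)$.*
2. *There are $A$ and $C$ satisfying $(\mathrm{Res}_\eta)$ for which $(\mathrm{Fr}_\theta)$ fails and $(\mathrm{In}_{\theta'})$ fails for every $0<\theta'<\theta$.*

The duality in [PSV, §4.2] gives the corresponding statements for control operators, the setting of [PSV, Theorem 1.2].

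Theorem C also gives a correction. The equivalence of $(\mathrm{In}_\theta)$ and $(\mathrm{Fr}_\theta)$ asserted in [PSV, Theorem 3.2], and dually in [PSV, Theorem 1.1], fails in general for each $\theta\in[1/2,1)$. The proof there identifies $X_1$ with an interpolation space between the quadratic interpolation spaces of orders $\theta$ and $1+\theta$. This identification is not valid for every generator. It is valid for contraction semigroups and their shifts, so the PDE applications in [PSV] are unaffected.

## 2. A uniqueness theorem for Fourier series

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $|v|=\max_j|v_j|$ for $v\in\mathbb Z^k$.

Call $S\subset\mathbb Z^k$ *sifted* if there is a positive definite quadratic form $Q$ with integer coefficients that has the following property. For every sufficiently large prime $p$ there is an affine function $\ell_p:\mathbb F_p^k\to\mathbb F_p$ such that
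$$
\ell_p(h)-Q(h)\ \text{ is a square in }\mathbb F_p\text{ (possibly zero) for all }h\in S. \tag{2.1}
$$

**Theorem 2.1.** *Let $F$ be a distribution on $\mathbb T^k$ whose spectrum $S=\{h:\hat F(h)\ne0\}$ is sifted. If $F$ vanishes on a nonempty open set, then $F=0$.*

Arithmetic sparsity of the spectrum is also the basis of [TT]. For $k\ge2$, small density alone is not enough, as the spectrum $\mathbb Z\times\{0\}$ shows. We instead construct a short linear combination of translates of $F$ whose spectrum lies in a single residue class.

Fix $S$ and $Q$. For odd squarefree $q$, let $\omega_q(v)$ be the number of primes $p\mid q$ such that $-Q(v)$ is a quadratic non-residue modulo $p$.

**Lemma 2.2.** *For every sufficiently large integer $R$ there is a squarefree $q>1$, all of whose prime factors exceed $e^{\sqrt R}$, such that*
$$
\log q\lesssim\sqrt R\log R,\qquad \sum_{0<|v|\le R^{k+2}}(3/4)^{\omega_q(v)}\le\tfrac12. \tag{2.2}
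$$

*Proof.* We use the Siegel–Walfisz theorem [Da, Ch. 22]: for fixed $B$,
$$
\sum_{x<p\le2x}\chi(p)=o(x/\log x)
$$
uniformly over nonprincipal Dirichlet characters $\chi$ of modulus at most $(\log x)^B$.

Put $x=e^{\sqrt R}$. For $0<|v|\le R^{k+2}$, the Legendre symbol $p\mapsto\big(\frac{-Q(v)}p\big)$ is given by a character of modulus $4Q(v)\lesssim(\log x)^{4k+8}$. This character is nonprincipal because $-Q(v)<0$. Hence, uniformly in $v$, the number $-Q(v)$ is a non-residue for a proportion $\frac12+o(1)$ of the primes in $(x,2x]$. The proportion remains at least $\frac13$ after any $R$ or fewer primes are discarded.

Start with $q=1$ and multiply by one unused prime from $(x,2x]$ at a time. On average over the choice of that prime, the sum in (2.2) is multiplied by at most $1-\frac13\cdot\frac14=\frac{11}{12}$. Choose a prime that achieves this. The sum starts below $(2R^{k+2}+1)^k$, so $O(\log R)$ steps suffice. ∎

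Take $R$ large and $q$ as in Lemma 2.2, so that (2.1) holds for all $p\mid q$. Put
$$
\zeta=e^{2\pi i/q},\qquad N=\lceil q/R\rceil,\qquad \mathcal B=\{0,\dots,N-1\}^k.
$$
Then $2\le N\le q$. Let $\bar S$ be the image of $S$ in $(\mathbb Z/q)^k$.

**Lemma 2.3.** *For every nonempty $T\subset\bar S$, the matrix $(\zeta^{h\cdot\xi})_{h\in T,\,\xi\in\mathcal B}$ has rank at least $|T|/2$.*

*Proof.* For $g\in(\mathbb Z/q)^\times$ let $W_g=(\zeta^{gh\cdot\xi})_{h\in T,\,\xi\in\mathcal B}$. The automorphism $\zeta\mapsto\zeta^g$ of $\mathbb Q(\zeta)$ maps $W_1$ to $W_g$, so all the $W_g$ have the same rank $r$.

The Hermitian matrix $M_g=N^{-k}W_gW_g^*$ has rank $r$ and trace $|T|$. By Cauchy–Schwarz applied to its eigenvalues, $|T|^2\le r\operatorname{tr}M_g^2$. It therefore suffices to prove that the average of $\operatorname{tr}M_g^2$ over $g$ is at most $2|T|$.

Represent elements of $\mathbb Z/q$ by integers in $(-q/2,q/2)$, and set
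$$
K_1(u)=\Big|\frac1N\sum_{\xi=0}^{N-1}\zeta^{u\xi}\Big|^2,\qquad K(v)=\prod_{j=1}^kK_1(v_j).
$$
Then $\operatorname{tr}M_g^2=\sum_{h,h'\in T}K(g(h'-h))$. Substituting $v=g(h'-h)$ and $t=g^{-1}$ gives
$$
\mathbb E_g\operatorname{tr}M_g^2=\sum_{h\in T}\ \sum_{v\in(\mathbb Z/q)^k}K(v)\,\mathbb P_t(h+tv\in T), \tag{2.3}
$$
where $t$ is uniform on $(\mathbb Z/q)^\times$. Fix $h$. The term $v=0$ contributes $1$ to the inner sum.

*Large $v$.* By Parseval, $\sum_uK_1(u)=q/N\le R$. For $u\ne0$,
$$
K_1(u)\le|N\sin(\pi u/q)|^{-2}\le \frac{R^2}{4u^2}.
$$
Hence the terms with $|v|>R^{k+2}$ contribute at most
$$
kR^{k-1}\cdot\frac{R^2}{2R^{k+2}}=\frac k{2R}\le\frac12 .
$$

*Small $v$.* Let $0<|v|\le R^{k+2}$, and let $p\mid q$ be a prime counted by $\omega_q(v)$. If $h+tv\in T$, then
$$
f(t)=\ell_p(h+tv)-Q(h+tv)
$$
is a square in $\mathbb F_p$. The quadratic polynomial $f$ has leading coefficient $-Q(v)$, a non-residue.

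If the discriminant of $f$ vanishes, then $f(t)$ is a square for exactly one $t\in\mathbb F_p$. Otherwise
$$
\sum_{t\in\mathbb F_p}\Big(\frac{f(t)}p\Big)=-\Big(\frac{-Q(v)}p\Big)=1,
$$
and $f$ has at most two zeros, so $f(t)$ is a square for at most $(p+3)/2$ values of $t$. In both cases the count is at most $\frac34(p-1)$, since $p\ge11$.

The residues of $t$ modulo the different primes $p\mid q$ are independent and uniform on $\mathbb F_p^\times$. Thus $\mathbb P_t(h+tv\in T)\le(3/4)^{\omega_q(v)}$. Since $K\le1$, these terms contribute at most $\frac12$ by (2.2).

Every inner sum in (2.3) is therefore at most $2$. ∎

*Proof of Theorem 2.1.* Suppose that $F\ne0$ vanishes on $x_0+(0,2\varepsilon)^k$. Let $\mathcal P$ be the span of the functions $h\mapsto\zeta^{h\cdot\xi}$, $\xi\in\mathcal B$.

Given a nonempty $T\subset\bar S$, choose $r\ge|T|/2$ independent rows of the matrix in Lemma 2.3. Some $\phi\in\mathcal P$ equals $1$ at one of the corresponding points and vanishes at the other $r-1$. The set $T'=\{h\in T:\phi(h)\ne0\}$ is nonempty, and
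$$
|T'|-2\le\tfrac12(|T|-2).
$$
Starting from $T=\bar S$, at most $\lceil k\log_2q\rceil$ such steps leave one or two points. If two remain, a function $h\mapsto\zeta^{h_j}-\text{const}$ in $\mathcal P$ removes exactly one of them.

We thus obtain a product $\Phi$ of $s\le k\log_2q+2$ elements of $\mathcal P$ that is nonzero at exactly one point $h_*$ of $\bar S$. Write $\Phi(h)=\sum_\xi c_\xi\zeta^{h\cdot\xi}$, where $0\le\xi_j\le s(N-1)\le sq/R$. The distribution
$$
F_1(x)=\sum_\xi c_\xi F(x+2\pi\xi/q)=\sum_h\Phi(h)\hat F(h)e^{ih\cdot x}
$$
is nonzero and has spectrum in $h_*+q\mathbb Z^k$.

By (2.2), $s/R\lesssim R^{-1/2}\log R$. For large $R$ we therefore have $2\pi s/R<\varepsilon$ and $2\pi/q<\varepsilon$. The first inequality shows that $F_1$ vanishes on $x_0+(0,\varepsilon)^k$. But $e^{-ih_*\cdot x}F_1$ is $2\pi/q$-periodic in each variable, so the second inequality forces $F_1=0$. This is a contradiction. ∎

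## 3. A uniform inequality for trigonometric polynomials

Fix real numbers $\beta_1,\dots,\beta_k>0$ and put $Q_\beta(m)=\sum_j\beta_jm_j^2$. Define the finite sets
$$
\Lambda(\mu,\delta)=\{m\in\mathbb Z^k:\ |Q_\beta(m)+n^2-\mu|\le\delta\text{ for some }n\in\mathbb Z\}.
$$

**Proposition 3.1.** *For every nonempty open $O\subset\mathbb T^k$ there is $\delta\in(0,\frac12)$ such that*
$$
\|F\|_{L^2(\mathbb T^k)}\lesssim\|F\|_{L^2(O)}
$$
*uniformly over $\mu\in\mathbb R$ and over trigonometric polynomials $F$ with spectrum in $\Lambda(\mu,\delta)$.*

The proof uses Beurling's method of weak limits, followed by a commutator argument of the kind due to Sjöstrand [Sj].

*Proof.* Choose $0\ne\chi\in C_c^\infty(O)$, and let $\kappa=\hat\chi$ be its rapidly decreasing sequence of Fourier coefficients. We first show that, for some $\delta\in(0,\frac12)$ and uniformly in $\mu$,
$$
\|a\|_{\ell^\infty}\lesssim\|\kappa*a\|_{\ell^\infty}\qquad\text{whenever }\operatorname{supp}a\subset\Lambda(\mu,\delta). \tag{3.1}
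$$

*Step 1: a limiting sequence.* If (3.1) fails for every $\delta$, there are $\delta_\nu\to0$, real numbers $\mu_\nu$, sequences $a_\nu$ supported in $\Lambda(\mu_\nu,\delta_\nu)$, and points $m_\nu$ such that
$$
a_\nu(m_\nu)=\|a_\nu\|_{\ell^\infty}=1,\qquad\|\kappa*a_\nu\|_{\ell^\infty}\to0 .
$$
Along a subsequence, $a_\nu(m_\nu+\cdot)$ converges pointwise to a bounded sequence $a$ with $a(0)=1$. Dominated convergence gives $\kappa*a=0$. Thus the nonzero distribution $\sum_ha(h)e^{ih\cdot x}$ vanishes on $\{\chi\ne0\}$. This contradicts Theorem 2.1 once we show that $S=\operatorname{supp}a$ is sifted.

*Step 2: $S$ is sifted.* For each $h\in S$ and all large $\nu$ there is an integer $n_\nu(h)$ with
$$
|Q_\beta(m_\nu+h)+n_\nu(h)^2-\mu_\nu|\le\delta_\nu .
$$
Choose an affine basis $h^0,\dots,h^r\in S$ of the affine hull of $S$. There are an integer $D\ge1$ and affine functions $t_0,\dots,t_r$ on $\mathbb Q^k$, with coefficients in $D^{-1}\mathbb Z$, such that
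$$
h=\sum_it_i(h)h^i,\qquad\sum_it_i(h)=1\qquad(h\in S).
$$
Since $Q_\beta(m_\nu+h)-Q_\beta(h)-\mu_\nu$ is affine in $h$, for each $h\in S$ we have
$$
n_\nu(h)^2-\sum_it_i(h)n_\nu(h^i)^2\ \longrightarrow\ \sum_it_i(h)Q_\beta(h^i)-Q_\beta(h).
$$
The left side lies in the discrete set $D^{-1}\mathbb Z$, so it eventually equals its limit. That is,
$$
n_\nu(h)^2=\sum_it_i(h)\big(n_\nu(h^i)^2+Q_\beta(h^i)\big)-Q_\beta(h)\qquad(\nu\ge\nu_0(h)). \tag{3.2}
$$

Choose a $\mathbb Q$-linear map $\varphi:\operatorname{span}_{\mathbb Q}(1,\beta_1,\dots,\beta_k)\to\mathbb Q$ with $\varphi(1)=1$ and $\varphi(\beta_j)>0$ for all $j$. To construct it, take a basis containing $1$ and send the other basis elements to sufficiently close rationals. Choose an integer $c\ge1$ such that
$$
Q(h)=c^2\sum_j\varphi(\beta_j)h_j^2
$$
has integer coefficients. This form is positive definite. Applying $c^2\varphi$ to (3.2) gives
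$$
(c\,n_\nu(h))^2=\ell^{(\nu)}(h)-Q(h)\qquad(h\in S,\ \nu\ge\nu_0(h)),
$$
where $\ell^{(\nu)}$ is affine with coefficients in $D^{-1}\mathbb Z$.

For a prime $p\nmid D$, some reduction $\ell_p$ of $\ell^{(\nu)}$ modulo $p$ occurs for infinitely many $\nu$. This $\ell_p$ satisfies (2.1) for every $h\in S$. Hence $S$ is sifted, and (3.1) is proved.

*Step 3: from $\ell^\infty$ to $\ell^2$.* For $m_0\in\mathbb Z^k$ and $0<\tau\le1$ put $\rho(m)=(1+\tau|m-m_0|)^{-k}$. Then
$$
|\rho(m)/\rho(m')-1|\le(1+\tau|m-m'|)^k-1 .
$$
Consequently
$$
\|\kappa*(\rho a)-\rho\,(\kappa*a)\|_{\ell^\infty}\le\|\rho a\|_{\ell^\infty}\sum_h|\kappa(h)|\big((1+\tau|h|)^k-1\big).
$$
The sum tends to $0$ as $\tau\to0$. Fix $\tau$ small, apply (3.1) to $\rho a$, and absorb the error term. Uniformly in $m_0$ and $\mu$, we get
$$
|a(m_0)|^2\le\|\rho a\|_{\ell^\infty}^2\lesssim\sum_m(1+\tau|m-m_0|)^{-2k}\,|(\kappa*a)(m)|^2 .
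$$
Summing over $m_0$ gives $\|a\|_{\ell^2}\lesssim\|\kappa*a\|_{\ell^2}$. For $a=\hat F$ this says $\|F\|_{L^2}\lesssim\|\chi F\|_{L^2}$. ∎

## 4. Proof of Theorem B

Let $\psi^j_n$, $n\ge0$, be the $L^2(0,l_j)$-normalisation of $\cos(\pi nx/l_j)$. The products $\prod_j\psi^j_{n_j}(x_j)$ form an orthonormal eigenbasis of $L$. The eigenvalues are $\sum_j\alpha_jn_j^2$, where $\alpha_j=(\pi/l_j)^2$. At either endpoint $y\in\{0,l_j\}$,
$$
1/l_j\le|\psi_n^j(y)|^2\le2/l_j. \tag{4.1}
$$

**Proof of (1.2).** By taking adjoints we may assume that $s=\operatorname{Im}z\ge1$. Decompose $L^2(\partial\Omega)$ according to the $2d$ faces, and use the product cosine basis on each face. We bound each block of $\gamma(L-z)^{-1}\gamma^*$.

*Equal or opposite faces*, say $x_j=y$ and $x_j=y'$. The block is diagonal. Its entries have the form
$$
\sum_{n\ge0}\frac{\psi^j_n(y)\psi^j_n(y')}{\alpha_jn^2-\sigma^2},
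$$
where $\sigma$ lies in the open first quadrant and $\operatorname{Im}\sigma^2=s$. This is the Neumann Green function of $(0,l_j)$ at the endpoints. It equals $-\cot(l_j\sigma)/\sigma$ if $y=y'$, and $-1/(\sigma\sin l_j\sigma)$ otherwise. Since $|\sigma|^2\ge s$ and $2|\sigma|\operatorname{Im}\sigma\ge s$, its modulus is at most
$$
\frac{\coth(l_j\operatorname{Im}\sigma)}{|\sigma|}\le\frac1{|\sigma|}+\frac1{l_j|\sigma|\operatorname{Im}\sigma}\le s^{-1/2}+\frac2{l_js}.
$$

*Perpendicular faces*, normal to the $x_i$ and $x_j$ axes. Up to the bounded diagonal factors in (4.1), the block is an orthogonal sum of matrices
$$
\big((\alpha_im^2+\alpha_jn^2-z')^{-1}\big)_{m,n\ge0},\qquad\operatorname{Im}z'=s.
$$
For finitely supported sequences $(u_m)$ and $(u'_n)$, put $U(t)=\sum u_me^{-it\alpha_im^2}$ and $\tilde U(t)=\sum u'_ne^{-it\alpha_jn^2}$. Then
$$
\sum_{m,n}\frac{u_mu'_n}{\alpha_im^2+\alpha_jn^2-z'}=i\int_0^\infty e^{itz'}U(t)\tilde U(t)\,dt. \tag{4.2}
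$$
Using $|m^2-m'^2|\ge(m-m')^2$ and Schur's test,
$$
\int_{\mathbb R}e^{-s|t|}|U|^2\,dt=\sum_{m,m'}\frac{2s\,u_m\overline{u_{m'}}}{s^2+\alpha_i^2(m^2-m'^2)^2}\le\|u\|_{\ell^2}^2\sum_{h\in\mathbb Z}\frac{2s}{s^2+\alpha_i^2h^4}\lesssim s^{-1/2}\|u\|_{\ell^2}^2 .
$$
The same bound holds for $\tilde U$. Cauchy–Schwarz in (4.2) now bounds the matrix norm by $O(s^{-1/2})$. This proves (1.2). ∎

For $y=(L-\mu\mp i)^{-1}\gamma^*u$ we have $\|y\|^2=|\operatorname{Im}\langle u,\gamma y\rangle|$. So (1.2) gives
$$
\|y\|+\|\gamma y\|_{L^2(\partial\Omega)}\lesssim\|u\|_{L^2(\partial\Omega)}\qquad\text{uniformly in }\mu\in\mathbb R. \tag{4.3}
$$
By duality, $\gamma(L-\mu\pm i)^{-1}:H\to L^2(\partial\Omega)$ is also uniformly bounded.

**Proof of (1.1).** After shrinking $\mathcal O$, relabelling and reflecting, we may assume that $\mathcal O$ lies in the interior of the face $\Gamma=\{x_d=0\}$. Rescale $\Gamma$ to $(0,\pi)^k\subset\mathbb T^k$, where $k=d-1$. Let $\delta$ be given by Proposition 3.1 for $\beta_j=\alpha_j/\alpha_d$ and the image of $\mathcal O$. Let $\Pi$ be the spectral projection of $L$ onto $[\mu-\alpha_d\delta,\mu+\alpha_d\delta]$.

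Since $\delta<\frac12$, for each $(n_1,\dots,n_k)$ at most one $n_d\ge0$ gives an eigenvalue in this interval. By (4.1), therefore, $\|\Pi v\|\lesssim\|\gamma\Pi v\|_{L^2(\Gamma)}$. The even extension of $\gamma\Pi v|_\Gamma$ to $\mathbb T^k$ has spectrum in $\Lambda(\mu/\alpha_d,\delta)$. Proposition 3.1 gives
$$
\|\Pi v\|\lesssim\|\gamma\Pi v\|_{L^2(\mathcal O)} .
$$
For $v'=v-\Pi v$, the spectral theorem gives $\|v'\|\lesssim\|(L-\mu)v\|$. The dual form of (4.3) then gives
$$
\|\gamma v'\|_{L^2(\partial\Omega)}\lesssim\|(L-\mu+i)v'\|\lesssim\|(L-\mu)v\| .
$$
These estimates and the triangle inequality prove (1.1). ∎

## 5. Proof of Theorem A

### 5.1. The stationary estimate

For real $\lambda\ne0$ define
$$
P(\lambda)=L-\lambda^2+i\lambda\gamma^*b^2\gamma:\ V\to V^* .
$$
Let $w\in V$ and suppose that $f=P(\lambda)w\in H$. The imaginary part of $\langle P(\lambda)w,w\rangle$ gives
$$
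|\lambda|\,\|b\gamma w\|_{L^2(\partial\Omega)}^2\le\|f\|\,\|w\|. \tag{5.1}
$$

As in [CPSST] and [PSV, §7], we subtract a solution of an undamped problem in order to apply the Hautus test. In [PSV] this is done at the spectral parameter $-(1+i\lambda)^2$. We use $\lambda^2+i$, which (4.3) allows at no cost.

Put $u=-i\lambda b^2\gamma w$ and $y=(L-\lambda^2-i)^{-1}\gamma^*u$. Then
$$
(L-\lambda^2)(w-y)=f-iy\in H,
$$
so $w-y\in\operatorname{dom}L$. Apply (1.1) to $w-y$, and use (4.3) and $b\ge b_0$ on $\mathcal O$:
$$
\|w\|\lesssim\|f\|+\|y\|+\|\gamma y\|_{L^2(\mathcal O)}+\|\gamma w\|_{L^2(\mathcal O)}\lesssim\|f\|+(1+|\lambda|)\|b\gamma w\|_{L^2(\partial\Omega)} .
$$
By (5.1) and Young's inequality,
$$
\|w\|\lesssim(1+|\lambda|)^2|\lambda|^{-1}\|f\|. \tag{5.2}
$$
In particular $P(\lambda)$ is injective. It is a compact perturbation of the coercive operator $P(\lambda)+1+\lambda^2$, so it is an isomorphism from $V$ onto $V^*$.

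Now let $|\lambda|\ge1$. The real part of $\langle P(\lambda)w,w\rangle$ gives
$$
\|w\|_V\lesssim|\lambda|\,\|w\|+\|P(\lambda)w\|_{V^*}\qquad(w\in V).
$$
Combining this with (5.2) and $P(\lambda)^*=P(-\lambda)$, we obtain in turn
$$
\begin{aligned}
\|P(\lambda)^{-1}\|_{H\to H}&\lesssim|\lambda|, &\|P(\lambda)^{-1}\|_{H\to V}&\lesssim\lambda^2,\\
\|P(\lambda)^{-1}\|_{V^*\to H}&\lesssim\lambda^2, &\|P(\lambda)^{-1}\|_{V^*\to V}&\lesssim|\lambda|^3 .
\end{aligned} \tag{5.3}
$$

### 5.2. The upper bound

Let $\mathcal H=(V/\mathbb C)\times H$, with squared norm $\|\nabla w_0\|^2+\|w_1\|^2$. Define
$$
\mathcal A(w_0,w_1)=(w_1,\,-Lw_0-\gamma^*b^2\gamma w_1)
$$
on the pairs with $w_1\in V$ and $Lw_0+\gamma^*b^2\gamma w_1\in H$. These are exactly the classical data, with $w_0$ taken modulo constants. For such data,
$$
\|\mathcal A(w_0,w_1)\|_{\mathcal H}^2=\|\nabla w_1\|^2+\|\Delta w_0\|^2 .
$$

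The operator $\mathcal A$ is dissipative, since $\operatorname{Re}\langle\mathcal AW,W\rangle=-\|b\gamma w_1\|^2_{L^2(\partial\Omega)}$ for $W=(w_0,w_1)$. It is also boundedly invertible. Indeed, $\mathcal A(w_0,w_1)=(f_0,f_1)$ determines $w_1$ up to a constant. The solvability condition
$$
\int_\Omega f_1+\int_{\partial\Omega}b^2w_1=0
$$
of the Neumann problem for $w_0$ fixes this constant, because $\int_{\partial\Omega}b^2>0$. By the Lumer–Phillips theorem, $\mathcal A$ generates a contraction semigroup, and $2E(t)=\|e^{t\mathcal A}(w_0,w_1)\|_{\mathcal H}^2$.

For $\lambda\ne0$, the equation $(i\lambda-\mathcal A)(w_0,w_1)=(f_0,f_1)$ is equivalent to
$$
P(\lambda)w_1=i\lambda f_1-Lf_0,\qquad w_0=(w_1+f_0)/(i\lambda). \tag{5.4}
$$
Hence $i\mathbb R$ lies in the resolvent set of $\mathcal A$, and (5.3) gives
$$
\|(i\lambda-\mathcal A)^{-1}\|\lesssim\lambda^2\qquad(|\lambda|\ge1).
$$

For a bounded Hilbert space semigroup whose generator has no imaginary spectrum, the Borichev–Tomilov theorem [BT, Theorem 2.4] says that this resolvent bound implies both $\|e^{t\mathcal A}\mathcal A^{-1}\|=O(t^{-1/2})$ and $\|e^{t\mathcal A}W\|=o(t^{-1/2})$ for each $W\in\operatorname{dom}\mathcal A$. These are the two upper bounds in Theorem A.

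### 5.3. Optimality

Suppose that $b\ge b_0$ on $\Gamma=\{x_d=0\}$ and $b=0$ elsewhere. For $j\ge1$, let $\phi_j$ be the $L^2$-normalisation of
$$
\cos(\pi jx_1/l_1)\,\sin\big(\pi x_d/(2l_d)\big),
$$
and put $\lambda_j=(\alpha_1j^2+\alpha_d/4)^{1/2}$. Then $-\Delta\phi_j=\lambda_j^2\phi_j$ and $b\gamma\phi_j=0$. The normal derivative $\partial_n\phi_j$ is supported on $\Gamma$ and is bounded in $L^2(\Gamma)$ uniformly in $j$. Green's formula gives $P(\lambda_j)\phi_j=\gamma^*\partial_n\phi_j$.

Let $y_j=P(-\lambda_j)^{-1}\phi_j$. By (5.1),
$$
1=|\langle P(-\lambda_j)y_j,\phi_j\rangle|=|\langle P(\lambda_j)\phi_j,y_j\rangle|\lesssim\|b\gamma y_j\|_{L^2(\partial\Omega)}\le(\|y_j\|/\lambda_j)^{1/2}.
$$
Thus $\|y_j\|\gtrsim\lambda_j$. Taking $(f_0,f_1)=(0,\phi_j)$ in (5.4) gives $\|(i\lambda_j+\mathcal A)^{-1}\|\gtrsim\lambda_j^2$.

There are therefore a constant $c_1$ and unit vectors $W_j\in\operatorname{dom}\mathcal A$ with $\|(i\lambda_j+\mathcal A)W_j\|\le c_1\lambda_j^{-2}$. They satisfy $\|\mathcal AW_j\|\lesssim\lambda_j$. Differentiating $e^{i\lambda_jt}e^{t\mathcal A}W_j$ shows that
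$$
\|e^{t\mathcal A}W_j\|\ge1-c_1t\lambda_j^{-2}.
$$
Given $t\ge1$, take the least $j$ with $\lambda_j^2\ge2c_1t$. Then $\lambda_j\lesssim t^{1/2}$, so $\|e^{t\mathcal A}\mathcal A^{-1}\|\gtrsim t^{-1/2}$. The last assertion of Theorem A follows from the uniform boundedness principle. ∎

## 6. Proof of Theorem C

**Part 1.** For $x\in X_1$ let $\Psi x=CS_\cdot x\in L^2(0,\infty;Y)$.

For $|\omega|\ge1$ use the identity $i\omega C(i\omega-A)^{-1}x=Cx+C(i\omega-A)^{-1}Ax$, and for $|\omega|\le1$ use $\|x\|\lesssim\|Ax\|$. Together with $(\mathrm{Res}_\eta)$, these give
$$
\|C(i\omega-A)^{-1}x\|\lesssim\min\big\{(1+|\omega|)^\eta\|x\|,\ (1+|\omega|)^{\eta-1}\|Ax\|\big\}\le\|x\|^{1-\eta}\|Ax\|^\eta. \tag{6.1}
$$

For $\tau>0$ let $f(t)=\tau^{-1}\mathbf 1_{(0,\tau)}(t)S_tx$. Its convolution with the semigroup is $(S*f)(t)=\min(t/\tau,1)S_tx$. The Fourier transform of $C(S*f)$ is $C(i\omega-A)^{-1}\hat f(\omega)$. By (6.1), Hölder's inequality and Plancherel's theorem,
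$$
\|C(S*f)\|_{L^2}\lesssim\|f\|_{L^2}^{1-\eta}\|Af\|_{L^2}^\eta\lesssim\tau^{-1/2}\|x\|^{1-\eta}\|Ax\|^\eta .
$$
The difference $\Psi x-C(S*f)$ is supported in $[0,\tau]$ and has norm $\lesssim\tau^{1/2}\|Ax\|$. For $x\ne0$, the choice $\tau=(\|x\|/\|Ax\|)^{1-\eta}$ gives
$$
\|\Psi x\|_{L^2}\lesssim\|x\|^{1-\theta}\|Ax\|^\theta. \tag{6.2}
$$

We now upgrade (6.2) to $(\mathrm{In}_\theta)$. For $s>0$ let $B^s_r=(X,\operatorname{dom}A^n)_{s/n,r}$. This space does not depend on the integer $n>s$, and $A:B_r^{s+1}\to B_r^s$ is an isomorphism [Tr, §§1.14–1.15].

The formula $\Psi x=(\Psi A^{-1}x)'$ extends $\Psi$ continuously from $X$ to the $Y$-valued distributions on $(0,\infty)$. Applying (6.2) to each term of a $J$-method decomposition shows that $\Psi:B_1^\theta\to L^2$ is bounded. Since $(\Psi x)'=\Psi Ax$, the map $\Psi:B_1^{\theta+2}\to H^2(0,\infty;Y)$ is bounded too. Real interpolation and reiteration give a bounded map
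$$
\Psi:\ B_2^{\theta+1}=(B_1^\theta,B_1^{\theta+2})_{1/2,2}\ \longrightarrow\ (L^2,H^2)_{1/2,2}=H^1(0,\infty;Y).
$$
The last equality uses that $Y$ is a Hilbert space. Hence
$$
\|\Psi x\|_{L^2}=\|(\Psi A^{-1}x)'\|_{L^2}\lesssim\|x\|_{B_2^\theta},
$$
which implies $(\mathrm{In}_\theta)$.

**Part 2.** We use multipliers on a conditional basis, a standard source of counterexamples; compare [LM].

Let $(e_n)_{n\ge1}$ be a normalised Schauder basis of a Hilbert space $X$ for which some $y=\sum y_ne_n\in X$ has $\sum|y_n|^2=\infty$. An example is Babenko's basis $|s|^{1/4}e^{ins}$, $n=0,1,-1,2,\dots$, of $L^2(-\pi,\pi)$ [Ba], after normalisation, with $y=|s|^{-1/4}$.

The partial sum projections and coordinate functionals are uniformly bounded. So for every $N\ge0$, the multiplier $e_n\mapsto\mu_ne_n$ has norm
$$
\lesssim1+\sum_{n\le N}|\mu_n-1|+\sum_{n>N}|\mu_n|. \tag{6.3}
$$
Choose $r_n\ge2$ such that $\rho_n=r_n^{1-\eta}$ satisfies $\rho_{n+1}\ge4r_n$. Both sequences then grow by a factor of at least $4$ at each step. Put
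$$
\lambda_n=-\rho_n+ir_n,\qquad S_te_n=e^{t\lambda_n}e_n,
$$
and note that $r_n\le|\lambda_n|\le2r_n$.

*The semigroup.* Given $t>0$, let $N$ be the number of indices with $tr_n\le1$. Then $\sum_{n\le N}|e^{t\lambda_n}-1|\lesssim1$, and $t\rho_n\ge4^{n-N-1}$ for $n\ge N+2$. By (6.3), $(S_t)$ is uniformly bounded, and it is strongly continuous by density. It is exponentially stable because $\|S_t\|\lesssim\sum_ne^{-t\rho_n}\lesssim e^{-t}$ for $t\ge1$. Let $A$ be its generator, and take $Y=X$ and $C=A$.

*The resolvent bound.* The operator $I+C(i\omega-A)^{-1}$ is the multiplier with $\mu_n=i\omega/(i\omega-\lambda_n)$.

- If $r_n\le|\omega|/2$, then $|\mu_n-1|\le4r_n/|\omega|$.
- If $r_n\ge2|\omega|$, then $|\mu_n|\le2|\omega|/r_n$.
- At most one index remains, and for it $|\mu_n|\le|\omega|/\rho_n\le2|\omega|^\eta$.

Thus (6.3) gives $(\mathrm{Res}_\eta)$.

*The lower bound.* For a finite sum $x=\sum x_ne_n$ we have $\|CS_tx\|\gtrsim r_ne^{-t\rho_n}|x_n|$ for every $n$. Integrating over the disjoint intervals $[1/(2\rho_n),1/\rho_n]\subset(0,1]$ gives
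$$
\int_0^1\|CS_tx\|^2\,dt\gtrsim\sum_nr_n^2\rho_n^{-1}|x_n|^2=\sum_nr_n^{2\theta}|x_n|^2. \tag{6.4}
$$
Since $\|e_n\|_{(X,X_1)_{\theta',2}}\lesssim r_n^{\theta'}$, the choice $x=e_n$ disproves $(\mathrm{In}_{\theta'})$ for $\theta'<\theta$.

Finally, take $x=(-A)^{-\theta}\sum_{n\le N}y_ne_n$. Then $\|(-A)^\theta x\|$ stays bounded as $N\to\infty$, while the right side of (6.4) is $\gtrsim\sum_{n\le N}|y_n|^2\to\infty$. Hence $(\mathrm{Fr}_\theta)$ fails. ∎
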